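\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\cT{{\mathcal T}}
\def\E{{\mathbb E}}
\def\C{{\mathrm C}}
\newcommand{\Cf}[1]{\mathrm{C}^{\mathrm{fb}}_{#1}}

\title{Feedback Increases the Capacity of FIFO Queues Unless the Service Is Memoryless up to a Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when feedback increases the timing capacity of a single-server first-in-first-out (FIFO) queue. Anantharam and Verd\'u showed in 1996 that it does not when the service is exponential, and conjectured that memoryless service is the only such case. We prove the conjecture, with the necessary proviso that a constant may be added to the service time. The result holds in continuous and in discrete time, at every output rate, and for every service law with finite mean and finite capacity. Previously, a gain had been shown only for bounded service times. The proof delays the feedback by $d$ packets and absorbs the pending arrivals into a channel state. This gives an exact condition for the delay to cause no loss, and we show that only shifted exponential and shifted geometric laws satisfy it for every $d$. Finally, we show that no fixed delay exposes the gain for all service laws.
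\end{abstract}

\section{Introduction}
A queue can carry information in the timing of its packets. The encoder chooses the arrival times, the server adds random service times, and the decoder observes the departures. Anantharam and Verd\'u introduced this channel in \cite{AV}, and its discrete-time version was studied in \cite{BA}. The channel has memory, since one long service can hold up many later packets. Its feedforward capacity (the capacity without feedback) is unknown for general service laws. With feedback, the encoder can wait for each departure before it sends the next packet. The channel then becomes memoryless, and its capacity has a single-letter formula.

For exponential service the two capacities are equal \cite{AV}, and the same holds for geometric service in discrete time \cite{BA}. Anantharam and Verd\'u conjectured that feedback increases the capacity in all other cases; see \cite{ST} for this formulation. Two works have addressed the conjecture. Aptel and Tchamkerten \cite{AT} bounded the feedforward capacity by means of \emph{weak feedback}, which reveals the times at which services begin. They obtained a gain for service that is uniform on $\{1,2\}$ or on $[0,1]$. Sahasranand and Tchamkerten \cite{ST} extended this approach to bounded service times, under additional conditions in continuous time. They also reported that these single-letter bounds are inconclusive whenever the service time is unbounded. The question has thus remained open for the Erlang, hyperexponential, lognormal and Pareto laws, among others.

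In this paper, we settle the conjecture. Adding a constant to the service time only relabels the channel, so the exceptional laws must include the shifted exponential and shifted geometric laws. We prove that, among the laws with finite mean and finite capacity, there are no others. No smoothness or further tail condition is needed.

Our starting point is an idea of Huleihel, Sabag, Permuter and Kostina \cite{HSPK}, which has a precursor in \cite{YKT}. They observed that a finite-state channel with delayed feedback becomes a channel with instantaneous feedback once the pending inputs are included in the state. Since the delayed feedback capacity lies between the other two capacities, they could separate the latter for the dicode erasure channel. We apply this reformulation to the queue, for all delays at once. A delay of $d$ packets turns out to cause no loss exactly when $d$ arrivals, chosen in advance, can reproduce the output law of the optimal feedback scheme. The extended state is then independent of the past outputs, which is the BCJR-invariance of \cite{SPP} for a $Q$-graph with one node. Reproducing the optimal output law without feedback is also the method of \cite{PAW,ZCW} for POST channels.

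The main work is to show that this invariance cannot hold for every $d$ unless the service is memoryless up to a shift. If it does hold, the departures form a renewal process, as in Burke's theorem \cite{Burke}. Classical characterizations of such queues assume Poisson or renewal arrivals \cite{DFM,Daley}, whereas an encoder may use any arrival process. We prove, for arbitrary arrivals, that the interdeparture density must be an exponential tilt of the service density. The optimality of the output law then forces both densities to be exponential, or geometric in discrete time.

Section \ref{sec:pre} defines the model, and Section \ref{sec:fb} describes the feedback capacity and its optimal output. The main results are stated in Section \ref{sec:main}. Section \ref{sec:delay} treats delayed feedback, Section \ref{sec:renewal} analyzes renewal departures, and Section \ref{sec:gain} completes the proof of the conjecture. Section \ref{sec:concl} concludes. Supporting proofs are deferred to the appendices.

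\section{Notation and Preliminaries}\label{sec:pre}
\subsection{Notation}
The time set $\cT$ is either $[0,\infty)$ or $\{0,1,2,\dots\}$, and $dt$ denotes Lebesgue or counting measure, respectively. Densities, convolutions, the entropy $h(\cdot)$ and the abbreviation a.e.\ all refer to this measure. Logarithms are natural, and $H_2$ is the binary entropy function. We write $x^+=\max(x,0)$, $X^n=(X_1,\dots,X_n)$, $X_i^j=(X_i,\dots,X_j)$ and $\E[X;B]=\E[X\mathbf 1_B]$. The unit mass at zero is $\delta_0$. A sequence is \emph{ordered} if it is nondecreasing.

\subsection{The Queue Channel}\label{sec:model}
The service times $S_1,S_2,\dots$ are i.i.d.\ copies of a $\cT$-valued variable $S$ with $\E S=1/\mu\in(0,\infty)$. Let $s_0$ be the essential infimum of $S$. Arrival times $A_i\in\cT$ produce the departure times
\begin{equation}\label{eq:queue}
D_0=0,\qquad D_i=\max(A_i,D_{i-1})+S_i .
\end{equation}
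The channel outputs are the interdeparture times
\begin{equation*}
Y_i=D_i-D_{i-1}=W_i+S_i,\qquad W_i=(A_i-D_{i-1})^+ .
\end{equation*}
Replacing $A_i$ by $\max_{j\le i}A_j$ leaves the departures unchanged, so it is immaterial whether the arrivals are required to be ordered.

We call $S$ \emph{regular} if it has a density $f$ and $h(S)>-\infty$. Since the mean is finite, $f\log f$ is then integrable. In discrete time every $S$ is regular. We call $S$ \emph{memoryless up to a shift} if $S-s_0$ is exponential (in continuous time), or if $\Pr[S-s_0=t]=(1-r)r^t$ for some $r\in[0,1)$ (in discrete time).

A code with feedback delay $d\ge1$ conveys a uniform message $J\in\{1,\dots,M\}$, independent of the service times, using $n$ packets. Each $A_i$ is a function of $(J,D^{i-d})$, and the decoder observes $Y^n$. For an output rate $\lambda\in(0,\mu)$, let $\Cf d(\lambda)$ be the supremum of all $R$ for which there are such codes, for all large $n$, with
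\begin{equation*}
\E D_n\le n/\lambda,\qquad \frac{\lambda}{n}\log M\ge R,
\end{equation*}
and with error probability tending to zero. The case $d=1$ is full feedback. The feedforward capacity $\C(\lambda)$ is defined in the same way, with $A_i$ a function of $J$ alone. Hence
\begin{equation}\label{eq:chain}
\C(\lambda)\le\cdots\le\Cf2(\lambda)\le\Cf1(\lambda).
\end{equation}
We put $\C=\sup_\lambda\C(\lambda)$ and $\Cf d=\sup_\lambda\Cf d(\lambda)$. Then $\C$ and $\Cf1$ are the capacities per unit time when the output rate is unconstrained \cite{AV}; see also \cite{AT,ST}.

\begin{remark}[Normalization]\label{rem:shift}
By \eqref{eq:queue}, the service times $S_i-s_0$ and the arrivals $(A_i-(i-1)s_0)^+$ produce the departures $D_i-is_0$. Conversely, arrivals $A_i'$ for the shifted queue correspond to arrivals $A_i'+(i-1)s_0$ for the original one. Codes for the two queues therefore correspond, with the same delay, size and error probability, and with $1/\lambda$ replaced by $1/\lambda-s_0$. A regular $S$ can be constant only in discrete time. The channel is then noiseless, and Theorems \ref{th:main} and \ref{th:delay} below are immediate. In arguments at a fixed output rate we may thus assume that $S$ is \emph{normalized}, meaning that $s_0=0$ and $\E S>0$.
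\end{remark}

\subsection{Two Facts on Convolution}
\begin{fact}[Titchmarsh \cite{Tit}]\label{fact:tit}
Let $u,v$ be integrable on $[0,a]$, and suppose that $v$ does not vanish a.e.\ on any interval $[0,\epsilon]$, $\epsilon>0$. If $u*v=0$ a.e.\ on $[0,a]$, then $u=0$ a.e.\ on $[0,a]$.
\end{fact}
In discrete time the hypothesis reads $v(0)\ne0$, and the conclusion follows by induction.

\begin{fact}[Wiener \cite{Wiener}; Paley and Wiener, see {\cite[Ch.~2, Th.~4.1]{GLS}}]\label{fact:wiener}
Let $\sigma$ be a nonzero multiple of $\delta_0$ plus an integrable function on $\cT$. Suppose that $\int e^{-st}\sigma(dt)\neq0$ for $\operatorname{Re}s\ge0$ (in continuous time), or that $\sum_t\sigma(\{t\})z^t\ne0$ for $|z|\le1$ (in discrete time). Then $\sigma*\Gamma=\delta_0$ for some $\Gamma$ that is a multiple of $\delta_0$ plus an integrable function on $\cT$.
\end{fact}

\section{The Feedback Capacity and Its Optimal Output}\label{sec:fb}
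This section collects what we need about full feedback. For regular $S$ and $m\ge\E S$, define
\begin{equation}\label{eq:H}
H(m)=\sup\{h(W+S):\ W\in\cT\text{ independent of }S,\ \E[W+S]\le m\}.
\end{equation}

\begin{theorem}[\cite{AV,BA}; see also \cite{AT}]\label{th:known}
For regular $S$ and $0<\lambda<\mu$,
\begin{equation*}
\Cf1(\lambda)=\lambda\big(H(1/\lambda)-h(S)\big).
\end{equation*}
If $S$ is exponential, or geometric on $\{1,2,\dots\}$, then $\C(\lambda)=\Cf1(\lambda)$.
\end{theorem}

The maximizer in \eqref{eq:H} is rarely explicit. We use only the following properties, which are proved in Appendix \ref{app:opt} by standard convexity arguments.

\begin{lemma}\label{lem:opt}
Let $S$ be regular and let $m>\E S$.
\begin{enumerate}
\item The function $H$ is continuous, strictly increasing and strictly concave on $[\E S,\infty)$. The supremum in \eqref{eq:H} is attained by a unique law $\pi_m$ of $W$, and the density $q_m=\pi_m*f$ has mean $m$.
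\item The density $q_m$ is positive a.e.\ on $s_0+\cT$.
\item There are constants $\alpha,\beta$ such that $\varphi(y)=\log q_m(y)+\alpha+\beta y$ satisfies
\begin{equation}\label{eq:kkt}
\int\varphi(w+t)f(t)\,dt=0\quad\text{for $\pi_m$-almost every }w,
\end{equation}
where the integral converges absolutely.
\item The function $\Cf1(\lambda)$ is strictly concave and tends to zero at both ends of $(0,\mu)$. In particular, it has a unique maximizer $\lambda^*$.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}
Our first result settles the conjecture of Anantharam and Verd\'u. Unless a time model is specified, each statement holds in both.

\begin{theorem}\label{th:main}
Let $S$ be regular.
\begin{enumerate}
\item If $S$ is memoryless up to a shift, then $\C(\lambda)=\Cf1(\lambda)$ for all $\lambda\in(0,\mu)$, and $\C=\Cf1$.
\item Otherwise, for every $\lambda\in(0,\mu)$ there is a finite $d$ such that
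\begin{equation*}
\C(\lambda)\le\Cf d(\lambda)<\Cf1(\lambda),
\end{equation*}
and there is a finite $d$ such that $\C\le\Cf d<\Cf1$.
\end{enumerate}
\end{theorem}
The proof is completed in Section \ref{sec:gain}.

\begin{remark}\label{rem:irregular}
Regularity excludes only the laws for which the question is void. If $S$ is not regular, then $\C(\lambda)=\infty$ for every $\lambda\in(0,\mu)$, as shown in Appendix \ref{app:irregular}.
\end{remark}

Theorem \ref{th:main} rests on the next two theorems. Call a density $q$ \emph{$d$-realizable} if there is a random vector $A^d$, independent of $S^d$, for which $Y_1,\dots,Y_d$ are i.i.d.\ with density $q$. We then say that $A^d$ \emph{realizes} $q$. The normalization in Remark \ref{rem:shift} translates the optimal density and preserves its realizability.

\begin{theorem}\label{th:delay}
Let $S$ be regular, $d\ge1$ and $\lambda\in(0,\mu)$. Then $\Cf d(\lambda)=\Cf1(\lambda)$ if and only if $q_{1/\lambda}$ is $d$-realizable. Moreover, $\Cf d=\Cf1$ if and only if $q_{1/\lambda^*}$ is $d$-realizable.
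\end{theorem}
This is proved in Section \ref{sec:delay}. The next theorem, proved in Section \ref{sec:renewal}, concerns densities that are realizable for every $d$. It makes no use of optimality.

\begin{theorem}\label{th:renewal}
Let $S$ be normalized and have density $f$. Let $q$ be a density that is positive a.e.\ on $\cT$, has a finite mean larger than $\E S$, and is $d$-realizable for every $d$. Then there are $\rho\in(0,1)$ and $c>0$ such that
\begin{equation}\label{eq:tilt}
q(y)=\rho e^{cy}f(y)\quad\text{a.e.}
\end{equation}
Furthermore, the unique law $\pi$ on $\cT$ with $q=\pi*f$ has the form
\begin{equation}\label{eq:idle}
\pi(dt)=\rho\,\delta_0(dt)+e^{ct}\kappa(t)\mathbf 1_{\{t>0\}}\,dt,
\end{equation}
where $\kappa$ is strictly positive and nonincreasing on $\cT\setminus\{0\}$. In discrete time, $\kappa(1)<\rho$.
\end{theorem}

In \cite{HSPK}, a delay of two was enough for the dicode erasure channel. Our last result explains why all delays are needed here.

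\begin{theorem}\label{th:nofixed}
Fix $d\ge2$. In discrete time, let $\Pr[S=2]=\epsilon=1-\Pr[S=1]$, where $0<\epsilon\le 1/(2d(2d+2)^d)$. Then, for all $\lambda\in(0,1/2]$,
\begin{equation*}
\C(\lambda)<\Cf d(\lambda)=\Cf1(\lambda)=H_2(\lambda)-\lambda H_2(\epsilon).
\end{equation*}
Moreover, $\C<\Cf d=\Cf1=\log\big(1+e^{-H_2(\epsilon)}\big)$.
\end{theorem}
The proof is in Appendix \ref{app:nofixed}.

\begin{remark}
For these laws and rates, an ordered pair $A^2$ that realizes the optimal density gives a variable $X=A_2-A_1\ge0$, independent of $S^2$, for which $(X-S_1)^++S_2$ has that density. The single-letter weak-feedback bound of \cite{AT} therefore equals the feedback capacity. This disagrees with the strict single-letter inequality from which \cite[Th.~1]{ST} is derived. The conclusion $\C<\Cf1$ nevertheless holds for every nonconstant bounded discrete law, by Theorem \ref{th:main}, whose proof does not use the results of \cite{ST}.
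\end{remark}

\section{The Queue with Delayed Feedback}\label{sec:delay}
We first rewrite the delayed feedback problem as one with instantaneous feedback. We then derive an invariance property of the new state and prove Theorem \ref{th:delay}.

\subsection{The Extended State}
Following \cite{HSPK}, we place the pending inputs in the state. For the queue it is natural to measure them from the latest departure. For $i\ge0$, define:
\begin{itemize}
\item the state $X_i=\big((A_{i+1}-D_i)^+,\dots,(A_{i+d-1}-D_i)^+\big)$;
\item the input $U_i=(A_{i+d}-D_i)^+$;
\item the vector $V_i=(X_i,U_i)\in\cT^d$.
\end{itemize}
For a finite or infinite sequence $v$, put $\psi(v,y)=\big((v_2-y)^+,(v_3-y)^+,\dots\big)$. Then \eqref{eq:queue} gives
\begin{equation}\label{eq:state}
Y_{i+1}=V_{i,1}+S_{i+1},\qquad X_{i+1}=\psi(V_i,Y_{i+1}).
\end{equation}
Under a code with delay $d$, the vector $V_i$ is a function of $(J,Y^i)$. Thus \eqref{eq:state} is a unifilar channel with instantaneous feedback, although its state space is infinite. Moreover, $Y_{i+1}^{i+d}$ is the output of the queue \eqref{eq:queue} with arrivals $V_i$ and service times $S_{i+1}^{i+d}$, and these two vectors are independent.

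\subsection{Invariance of the State}
\begin{lemma}\label{lem:unique}
Let $S$ be normalized and have density $f$. If $A^n$ is ordered and independent of $S^n$, then the law of $Y^n$ determines the law of $A^n$.
\end{lemma}
\begin{proof}
For $n=1$, take Laplace transforms in $Y_1=A_1+S_1$. Let $n\ge2$ and put $A'=\psi(A^n,Y_1)$. The pair $(Y_1,A')$ is independent of $S_2^n$, and $Y_2^n$ is the output produced by the ordered arrivals $A'$. Applying the induction hypothesis conditionally on $Y_1$ shows that the law of $Y^n$ determines the law of $(Y_1,A')$.

Fix $a_2\le\dots\le a_n$ and let $G(w)=\Pr[A_1\le w,\ A_j\le a_j\ \forall j\ge2]$. For $y\le a_2$,
\begin{equation*}
(G*f)(y)=\Pr[Y_1\le y,\ A_j\le a_j\ \forall j\ge2]
=\Pr[Y_1\le y,\ A'_{j-1}\le a_j-Y_1\ \forall j\ge2].
\end{equation*}
The right-hand side is determined. By Fact \ref{fact:tit} and right-continuity, so is $G$ on $[0,a_2)$. Hence the distribution function of $A^n$ is determined whenever $a_1<a_2\le\dots\le a_n$. This extends to $a_1=a_2$, by right-continuity in continuous time and directly from Fact \ref{fact:tit} in discrete time. Finally, since $A^n$ is ordered, its distribution function is unchanged when each $a_i$ is replaced by $\min_{j\ge i}a_j$.
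\end{proof}

\begin{lemma}\label{lem:inv}
Let $S$ be as in Lemma \ref{lem:unique}, and let the ordered vector $A^n$ realize $q$. Then $\psi(A^n,Y_1)$ is independent of $Y_1$ and has the law of $A^{n-1}$.
\end{lemma}
\begin{proof}
Conditionally on $Y_1$, the arrivals $\psi(A^n,Y_1)$ produce $n-1$ i.i.d.\ outputs with density $q$. So do the arrivals $A^{n-1}$. Now apply Lemma \ref{lem:unique}.
\end{proof}

\subsection{Proof of Theorem \ref{th:delay}: When the Delay Causes No Loss}
Throughout the proof, $m=1/\lambda$.

\emph{Necessity.} We prove slightly more: if $\lambda_j\to\lambda$ and $\Cf d(\lambda_j)\to\Cf1(\lambda)$, then $q_m$ is $d$-realizable. Under this hypothesis there is a sequence of codes with delay $d$, lengths $n\to\infty$ and vanishing error probability, such that
\begin{equation*}
\E D_n\le nm+o(n),\qquad \log M\ge n\big(H(m)-h(S)\big)-o(n).
\end{equation*}
By appending fewer than $d$ packets with $A_i=0$, we may assume that $d$ divides $n$. Since $W_i$ is a function of $(J,Y^{i-1})$, we have $I(J;Y^n)=h(Y^n)-nh(S)$. Fano's inequality then gives $h(Y^n)\ge nH(m)-o(n)$.

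Let $K$ be uniform on $\{0,\dots,n/d-1\}$ and independent of everything else. Put $\bar V=V_{Kd}$ and $\bar Y^d=Y_{Kd+1}^{Kd+d}$. Then $\bar Y^d$ is the output of a queue with arrivals $\bar V$ and independent service times. Concavity and subadditivity of entropy give
\begin{equation*}
h(\bar Y^d)\ge\frac dn h(Y^n)\ge dH(m)-o(1),\qquad\text{while}\qquad \sum_{i=1}^d\E\bar Y_i\le dm+o(1).
\end{equation*}
Every coordinate of $\bar V$ is at most $\sum_i\bar Y_i$. Hence, along a subsequence, $\bar V$ converges in law to some $\hat A^d$. Take $\hat A^d$ independent of the service times, and let $\hat Y^d$ be its output. The map \eqref{eq:queue} is continuous, so $\bar Y^d\to\hat Y^d$ in law and $\sum_i\E\hat Y_i\le dm$. Therefore
\begin{equation*}
dH(m)\stackrel{(a)}\le h(\hat Y^d)\le\sum_{i=1}^dh(\hat Y_i)\stackrel{(b)}\le\sum_{i=1}^dH(\E\hat Y_i)\stackrel{(c)}\le dH(m).
\end{equation*}
Here $(a)$ is the semicontinuity in Lemma \ref{lem:usc} of Appendix \ref{app:opt}, $(b)$ holds because $\hat Y_i$ is a service time plus an independent idle time, and $(c)$ holds because $H$ is concave and increasing. Equality must hold throughout. The $\hat Y_i$ are thus independent, and by Lemma \ref{lem:opt} each has mean $m$ and density $q_m$.

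\emph{Sufficiency.} Normalize $S$, and let $\nu$ be the law of an ordered $d$-vector that realizes $q_m$. Consider the following randomized encoder with delay $d$. It draws $V_0=A^d$ from $\nu$. For $i\ge1$, it draws $U_i$ from the conditional law, under $\nu$, of the last coordinate given that the others equal $X_i$, and it sets $A_{i+d}=D_i+U_i$.

We claim that $V_i$ has law $\nu$ and is independent of $Y^i$. Suppose that this holds for some $i$. By \eqref{eq:state}, the pair $(Y_{i+1},X_{i+1})$ is independent of $Y^i$. By Lemma \ref{lem:inv}, $X_{i+1}$ is independent of $Y_{i+1}$ and is distributed as the first $d-1$ coordinates under $\nu$. The claim follows for $i+1$. In particular, the outputs are i.i.d.\ with density $q_m$.

Let $\Omega$ be the random seed of this encoder, and regard it as the channel input. Given $\Omega$, each $W_i$ is a function of $Y^{i-1}$. The information density between $\Omega$ and $Y^n$ is therefore
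\begin{equation*}
\sum_{i=1}^n\big(\log f(S_i)-\log q_m(Y_i)\big)=n\big(H(m)-h(S)\big)+o(n)\quad\text{almost surely}.
\end{equation*}
Fix a small $\delta>0$ and assign independent seeds to $M=\lceil e^{n(H(m)-h(S)-\delta)}\rceil$ messages. By Shannon's random coding bound \cite{Shannon}, the ensemble average of the error probability tends to zero. The ensemble average of $\E D_n$ is $nm$. By Markov's inequality, a codebook satisfies $\E D_n\le(1+\delta)nm$ with probability at least $\delta/(1+\delta)$. Some sequence of codebooks thus satisfies this bound and has vanishing error probability.

Now append at least $\delta nm/(m-\E S)$ packets with $A_i=0$. Each adds only $\E S$ to the expected duration, so the resulting code meets the output rate constraint. Letting $\delta\to0$ gives $\Cf d(\lambda)\ge\Cf1(\lambda)$.

\emph{Unconstrained rate.} If $q_{1/\lambda^*}$ is $d$-realizable, sufficiency gives $\Cf d=\Cf1$. Conversely, suppose that $\Cf d(\lambda_j)\to\Cf1$. By \eqref{eq:chain} and Lemma \ref{lem:opt}, $\lambda_j\to\lambda^*$, and necessity applies at $\lambda^*$. \hfill$\square$

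\section{Queues with Renewal Departures}\label{sec:renewal}
In this section we prove Theorem \ref{th:renewal}. By Lemma \ref{lem:unique}, the laws of the ordered vectors that realize $q$ are unique, and hence consistent in $d$. There is thus an ordered infinite sequence $A=(A_1,A_2,\dots)$, independent of the service times, whose outputs are i.i.d.\ with density $q$. The law of $A_1$ is $\pi$. Lemma \ref{lem:inv} gives
\begin{equation}\label{eq:inv}
A'=\psi(A,Y_1)\ \text{ is independent of $Y_1$ and has the law of $A$.}
\end{equation}
We also have $A_i\to\infty$ almost surely. Indeed, on the event that $A$ is bounded, $W_i=0$ for all large $i$, and so $D_n/n\to\E S$. But $D_n/n$ converges almost surely to the mean of $q$, which is larger.

\subsection{The First Arrival}\label{sec:first}
Let $\rho=\Pr[A_1=0]$. Since the mean of $q$ exceeds $\E S$, we have $\rho<1$. We use the identity $A_1'=(A_2-A_1-S_1)^+$, in which $S_1$ is independent of $A$, to obtain three properties.

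First, $\pi$ has a density $p$ on $\cT\setminus\{0\}$, because $A_2-A_1-S_1$ has a density.

Second, $\rho>0$. Otherwise $A_2-A_1>S_1$ almost surely. Choose $s>0$ with $\Pr[S>s]>0$. By independence, $A_2>s$ almost surely. Hence $A_1'>s/2$ on the event $\{Y_1\le s/2\}$, which has positive probability because $q>0$ a.e. By \eqref{eq:inv}, $A_1>s/2$ almost surely. This contradicts $\Pr[Y_1\le s/2]>0$.

Third, $A_1$ is unbounded. Suppose that $A_1\le w$ almost surely. Then $A_2-A_1-S_1\le w$ almost surely, and $s_0=0$ gives $A_2\le2w$. Hence $A_1'=0$ on the event $\{Y_1>2w\}$, which has positive probability. By \eqref{eq:inv}, $\rho=1$, a contradiction.

\subsection{The Queue Length Is Geometric}
We split $A$ into the number of packets present at time zero and the counting function of the later arrivals:
\begin{equation*}
N=\#\{i:A_i=0\},\qquad \xi(t)=\#\{i:0<A_i\le t\}.
\end{equation*}
Let $T$ be the first jump time of $\xi$, and write $(\theta_y\xi)(t)=\xi(y+t)-\xi(y)$. The pair that corresponds to $A'$ is
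\begin{equation}\label{eq:next}
N'=N+\xi(Y_1)-1,\qquad \xi'=\theta_{Y_1}\xi .
\end{equation}

\begin{lemma}\label{lem:geom}
The variable $N$ is independent of $\xi$, and $\Pr[N=k]=(1-\rho)\rho^k$ for $k\ge0$.
\end{lemma}
\begin{proof}
We condition on a very early first departure. For $\epsilon>0$,
\begin{align*}
\Pr[Y_1\le\epsilon,\ A_1=0]&=\rho\Pr[S\le\epsilon]>0,\\
\Pr[Y_1\le\epsilon,\ A_1>0]&\le\Pr[0<A_1\le\epsilon]\Pr[S\le\epsilon].
\end{align*}
The ratio of the second probability to the first tends to zero with $\epsilon$. Since $S_1$ is independent of $A$, the law of $A$ given $Y_1\le\epsilon$ converges in total variation to the law of $A$ given $A_1=0$. On $\{Y_1\le\epsilon\}$ we have $|A_i'-A_{i+1}|\le\epsilon$ for all $i$. By \eqref{eq:inv}, the conditional law of $A'$ on this event is the law of $A$.

Letting $\epsilon\to0$, we find that $(A_2,A_3,\dots)$, given $A_1=0$, has the law of $A$. Equivalently,
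\begin{equation*}
\Pr[N=k+1,\ \xi\in B]=\rho\Pr[N=k,\ \xi\in B]
\end{equation*}
for every $k\ge0$ and every measurable $B$. Iterating and summing over $k$ proves the lemma.
\end{proof}

\subsection{The Output Density Is a Tilt of the Service Density}
Let $g$ be a measurable function of counting functions, with $0\le g\le1$. For $k\ge0$, we compute the density of the measure $\E[g(\xi');N'=k,\ Y_1\in dy]$ in two ways. By \eqref{eq:inv} and Lemma \ref{lem:geom}, it equals
\begin{equation*}
(1-\rho)\rho^k\,q(y)\,\E g(\xi).
\end{equation*}
On the other hand, given $A$, the output $Y_1$ has density $f(y)$ if $N\ge1$, and density $f(y-T)\mathbf 1_{\{T\le y\}}$ if $N=0$. By \eqref{eq:next}, when $Y_1=y$ the event $N'=k$ means that $N=k+1-\xi(y)$. By Lemma \ref{lem:geom}, the same density therefore equals
\begin{equation*}
(1-\rho)f(y)\,\E\big[\rho^{k+1-\xi(y)}g(\theta_y\xi);\ \xi(y)\le k\big]+(1-\rho)\,\E\big[f(y-T)g(\theta_y\xi);\ \xi(y)=k+1\big].
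\end{equation*}
Dividing by $(1-\rho)\rho^k$, we obtain, for a.e.\ $y$ and all $k$,
\begin{equation}\label{eq:balance}
q(y)\,\E g(\xi)=\rho f(y)\,\E\big[\rho^{-\xi(y)}g(\theta_y\xi);\ \xi(y)\le k\big]+r_k(y),
\end{equation}
where $r_k(y)=\rho^{-k}\,\E[f(y-T)g(\theta_y\xi);\ \xi(y)=k+1]\ge0$.

We now let $k\to\infty$. This is the step that uses arbitrarily long delays. Define the nondecreasing function
\begin{equation*}
Z(t)=\E\rho^{-\xi(t)}\in[1,\infty].
\end{equation*}
With $g=1$, \eqref{eq:balance} gives $\rho f(y)Z(y)\le q(y)$ a.e. Since $\Pr[S>0]>0$, it follows that $Z(t)<\infty$ for some $t>0$ in $\cT$. For any such $t$,
\begin{equation*}
\int_{[0,t]}r_k(y)\,dy\le\rho^{-k}\Pr[\xi(t)>k]\le\E\big[\rho^{-\xi(t)};\ \xi(t)>k\big]\longrightarrow0 .
\end{equation*}
By \eqref{eq:balance}, $r_k(y)$ is nonincreasing in $k$ for a.e.\ $y$, so $r_k\to0$ a.e.\ on $[0,t]$. For $g=1$, this shows that
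\begin{equation}\label{eq:qZ}
q(y)=\rho f(y)Z(y)\quad\text{for a.e.\ }y\le t.
\end{equation}
In particular, $f>0$ a.e.\ on $[0,t]$. For general $g$, it then shows that
\begin{equation}\label{eq:eigen}
\E\big[\rho^{-\xi(y)}g(\theta_y\xi)\big]=Z(y)\,\E g(\xi)\quad\text{for a.e.\ }y\le t.
\end{equation}
Both sides of \eqref{eq:eigen} are integrals of $g$ against finite measures, and such measures are determined by a countable family of events. Hence, outside a single null set of values of $y$, \eqref{eq:eigen} holds for all nonnegative measurable $g$.

The choice $g(\xi)=\rho^{-\xi(s)}$ gives $Z(y+s)=Z(y)Z(s)$ for a.e.\ $y\le t$ and all $s\in\cT$. Iterating with one such $y>0$ shows that $Z$ is finite everywhere. Thus $t$ is arbitrary in \eqref{eq:qZ} and \eqref{eq:eigen}. By dominated convergence $Z$ is right-continuous, so the multiplicative identity holds for all $y$ and $s$. Consequently $Z(y)=e^{cy}$, and $c>0$ because $\xi(t)\to\infty$. Now \eqref{eq:qZ} becomes \eqref{eq:tilt}.

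\subsection{The Law of the Idle Time}
Take $g(\xi)=\mathbf 1_{\{T\in B\}}$ in \eqref{eq:eigen}, where $B\subset\cT\setminus\{0\}$. Keeping only the event $\{\xi(y)=0\}$ on the left gives
\begin{equation*}
\Pr[T\in y+B]\le e^{cy}\Pr[T\in B].
\end{equation*}
By Lemma \ref{lem:geom}, $T$ has density $p/(1-\rho)$. Hence $\kappa(t)=e^{-ct}p(t)$ satisfies $\kappa(t+y)\le\kappa(t)$ for a.e.\ pair $(t,y)$ with $t>0$. In discrete time this says that $\kappa$ is nonincreasing. In continuous time it implies that the continuous function $x\mapsto\int_x^{x+\epsilon}\kappa(t)\,dt$ is nonincreasing for every $\epsilon>0$. The primitive of $\kappa$ is then concave, so $\kappa$ has a nonincreasing version. Since $A_1$ is unbounded, $\kappa$ is strictly positive. This proves \eqref{eq:idle}.

Finally, in discrete time,
\begin{equation*}
e^c=Z(1)\ge1+(\rho^{-1}-1)\Pr[T=1]=1+p(1)/\rho .
\end{equation*}
Hence $\kappa(1)\le\rho(1-e^{-c})<\rho$, which completes the proof of Theorem \ref{th:renewal}. \hfill$\square$

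\begin{remark}
For a stationary M/M/1 queue observed at a departure, $\rho=\lambda/\mu$ and $\xi$ is a Poisson process of rate $\lambda$. Then $Z(y)=e^{(\mu-\lambda)y}$, and \eqref{eq:tilt} reads $\lambda e^{-\lambda y}=\rho e^{(\mu-\lambda)y}\mu e^{-\mu y}$.
\end{remark}

\section{Feedback Increases the Capacity}\label{sec:gain}
It remains to combine Theorem \ref{th:renewal} with the optimality condition \eqref{eq:kkt}. That condition makes $\varphi$ orthogonal to translates of $f$. We show that enough functions are superpositions of these translates to force $\varphi=0$.

\subsection{Tilts as Superpositions of Translates}
\begin{lemma}\label{lem:span}
Assume the hypotheses of Theorem \ref{th:renewal}, and put $f_n(t)=e^{-nct}f(t)$. For every $n\ge0$ there is a signed measure $\sigma_n$ on $\cT$, absolutely continuous with respect to $\pi$, such that
\begin{equation*}
f_n=\sigma_n*f\qquad\text{and}\qquad\int(1+w)\,|\sigma_n|(dw)<\infty .
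\end{equation*}
\end{lemma}
\begin{proof}
For $j\ge1$, let $\pi^{(j)}(dt)=e^{-jct}\pi(dt)$. Multiplying the identity $\pi*f=\rho e^{ct}f$ by $e^{-jct}$ gives
\begin{equation}\label{eq:ladder}
\pi^{(j)}*f_j=\rho f_{j-1}.
\end{equation}
By \eqref{eq:idle}, $\pi^{(j)}$ is $\rho\delta_0$ plus the nonincreasing integrable function $\kappa_j(t)=e^{-(j-1)ct}\kappa(t)$ on $t>0$. We check the hypothesis of Fact \ref{fact:wiener} by the classical Enestr\"om--Kakeya argument.

In continuous time, write $\kappa_j(t)=\gamma((t,\infty))$ a.e., where $\gamma$ is a positive measure with $\int x\,\gamma(dx)<\infty$. For $\operatorname{Re}s\ge0$,
\begin{equation*}
s\int e^{-st}\pi^{(j)}(dt)=\rho s+\int(1-e^{-sx})\,\gamma(dx).
\end{equation*}
Both $\rho s$ and the integrand have nonnegative real parts. If the right-hand side vanishes, then $e^{-sx}=1$ for $\gamma$-almost every $x$, and therefore $s=0$. At $s=0$ the transform of $\pi^{(j)}$ is positive.

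In discrete time, put $a_t=\pi^{(j)}(\{t\})$, so that $a_0>a_1\ge a_2\ge\cdots$. Then
\begin{equation*}
(1-z)\sum_{t\ge0}a_tz^t=\sum_{t\ge1}(a_{t-1}-a_t)(1-z^t).
\end{equation*}
The right-hand side has positive real part for $|z|\le1$, $z\ne1$. At $z=1$ the series $\sum_ta_tz^t$ is positive.

In both cases $\pi^{(j)}$ has a convolution inverse $\Gamma_j$, which is a multiple of $\delta_0$ plus an integrable function. Multiplying $\pi^{(j)}*\Gamma_j=\delta_0$ by $t$ gives $(t\pi^{(j)})*\Gamma_j+\pi^{(j)}*(t\Gamma_j)=0$, as an identity of locally finite measures on $\cT$. Hence
\begin{equation*}
t\,\Gamma_j=-\Gamma_j*\Gamma_j*(t\pi^{(j)}),
\end{equation*}
which is a finite measure. So $|\Gamma_j|$ has a finite first moment.

By \eqref{eq:ladder}, we may take $\sigma_0=\delta_0$ and $\sigma_n=\rho^n\,\Gamma_1*\cdots*\Gamma_n$. Each $\sigma_n$ is a multiple of $\delta_0$ plus an integrable function. It is absolutely continuous with respect to $\pi$ because $\rho>0$ and $\kappa>0$.
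\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
The first part follows from Theorem \ref{th:known} and Remark \ref{rem:shift}. For the second part, by Theorem \ref{th:delay} and \eqref{eq:chain}, it suffices to prove the following statement: \emph{if $m>\E S$ and $q_m$ is $d$-realizable for every $d$, then $S$ is memoryless up to a shift.}

Normalize $S$. By Lemma \ref{lem:opt}, Theorem \ref{th:renewal} applies to $q=q_m$, with $\pi=\pi_m$. Let $\varphi$ be as in \eqref{eq:kkt}. The elementary inequality
\begin{equation*}
f(t)\big(\log q(w+t)\big)^+\le f(t)\big(\log f(t)\big)^++q(w+t)
\end{equation*}
shows that there is a constant $b$ such that, for every $w$ satisfying \eqref{eq:kkt},
\begin{equation*}
\int|\varphi(w+t)|f(t)\,dt=2\int\varphi(w+t)^+f(t)\,dt\le b(1+w).
\end{equation*}
Together with Lemma \ref{lem:span}, this justifies Fubini's theorem in
\begin{equation*}
\int\varphi(y)f(y)e^{-ncy}\,dy=\int\sigma_n(dw)\int\varphi(w+t)f(t)\,dt=0,\qquad n=0,1,2,\dots
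\end{equation*}
Push the finite signed measure $\varphi(y)f(y)\,dy$ forward by the injective map $y\mapsto e^{-cy}$. The result is a measure on $[0,1]$ whose moments all vanish, so it is zero by the Weierstrass approximation theorem. Thus $\varphi f=0$ a.e.

By \eqref{eq:tilt}, $f>0$ a.e. Hence $\varphi=0$ a.e., that is, $q(y)=e^{-\alpha-\beta y}$. Using \eqref{eq:tilt} once more,
\begin{equation*}
f(y)=\rho^{-1}e^{-\alpha}e^{-(\beta+c)y}\quad\text{a.e.\ on }\cT .
\end{equation*}
So $S$ is exponential in continuous time and geometric in discrete time. \hfill$\square$

\section{Conclusions}\label{sec:concl}
We have shown that feedback increases the capacity of a FIFO queue with finite mean service time and finite capacity, at every output rate, unless the service time is a shifted exponential or a shifted geometric variable. Whenever there is a gain, some finite feedback delay already loses part of it, although that delay cannot be bounded uniformly over all service laws. The proof is qualitative. The size of the gain, and the feedforward capacity itself, remain unknown for general service laws.

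\appendices
\section{The Optimal Output --- Proof of Lemma \ref{lem:opt}}\label{app:opt}
We begin with a standard semicontinuity property.

\begin{lemma}\label{lem:usc}
Let the random vectors $Y^{(j)}\in\cT^d$ have densities and uniformly bounded means, and let them converge in law to $Y$. If $\limsup_jh(Y^{(j)})>-\infty$, then $Y$ has a density and $h(Y)\ge\limsup_jh(Y^{(j)})$.
\end{lemma}
\begin{proof}
Let $u$ be the density proportional to $\prod_i(1+y_i)^{-2}$. Then
\begin{equation*}
h(Y^{(j)})=-D(P_{Y^{(j)}}\|u)-\E\log u(Y^{(j)}).
\end{equation*}
Relative entropy is lower semicontinuous under convergence in law. The last term converges, because the bounded means make $\log u(Y^{(j)})$ uniformly integrable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:opt}]
1) We have $h(S)\le H(m)\le\log(e(1+m))$ and $H(\E S)=h(S)$. The feasible laws of $W$ form a weakly compact set, so Lemma \ref{lem:usc} shows that the supremum is attained. The optimal output density is unique because entropy is strictly concave, and it determines the law of $W$ through Laplace transforms.

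The function $H$ is concave and nondecreasing. It is unbounded because $h(W+S)\ge h(W)$. It is therefore strictly increasing, and so $q_m$ has mean exactly $m$. Distinct values of $m$ thus have distinct optimal densities, and mixing them shows that $H$ is strictly concave. Continuity on $(\E S,\infty)$ follows from concavity. Continuity at $\E S$ follows from Lemma \ref{lem:usc}.

2) Let $q'$ be the density of $W'+S$, where $W'$ is exponential or geometric on $\cT$ with mean $m-\E S$. Then $q'>0$ a.e.\ on $s_0+\cT$. Let $B=\{q_m=0\}$. Using the concavity of $-x\log x$ outside $B$, and direct evaluation on $B$, we obtain
\begin{equation*}
h\big((1-\epsilon)q_m+\epsilon q'\big)\ge(1-\epsilon)h(q_m)+\epsilon h(q')+\epsilon\log(1/\epsilon)\int_Bq'(y)\,dy .
\end{equation*}
For small $\epsilon$ this contradicts optimality unless the last integral is zero.

3) Let $W\sim\pi_m$, and let $g$ be bounded with $\E g(W)=\E[Wg(W)]=0$. The law $(1+\epsilon g)\pi_m$ is feasible for small $|\epsilon|$. Its output density is $(1+\epsilon\tilde g)q_m$, where $\tilde g(y)=\E[g(W)\mid W+S=y]$ is bounded and has mean zero under $q_m$. The entropy of this density is
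\begin{equation*}
h(q_m)-\epsilon\,\E[g(W)\ell(W)]+O(\epsilon^2),\qquad \ell(w)=\E\log q_m(w+S).
\end{equation*}
Since $q_m\log q_m$ is integrable, $\ell(w)$ converges absolutely for $\pi_m$-almost every $w$, and $\ell\in L^1(\pi_m)$. Optimality gives $\E[g(W)\ell(W)]=0$. A linear functional that vanishes on the common kernel of two others is a linear combination of them. Hence $\ell$ is affine $\pi_m$-almost everywhere, which is \eqref{eq:kkt}.

4) The function $\lambda\big(H(1/\lambda)-h(S)\big)$ is strictly concave because $H$ is. Its limits at the endpoints follow from the bound $H(m)\le\log(e(1+m))$ and from the continuity of $H$ at $\E S$.
\end{proof}

\section{No Fixed Delay Suffices --- Proof of Theorem \ref{th:nofixed}}\label{app:nofixed}
\begin{proof}
We invert a channel that is close to the identity, in the spirit of \cite{ZCW}. After normalization the service time is Bernoulli$(\epsilon)$, and the output mean is $1/\lambda-1$. Among all densities on $\cT$ with this mean, $q(y)=\lambda(1-\lambda)^y$ has the largest entropy, namely $H_2(\lambda)/\lambda$. We show that $q$ is $d$-realizable when $\lambda\le1/2$. In particular, it is then feasible in \eqref{eq:H}, and hence optimal.

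The required law of $D^d$, on ordered vectors $b\in\cT^d$, is $\tau(b)=\lambda^d(1-\lambda)^{b_d}$. For ordered $a$ and $b$, let $\mathsf P(a,b)=\Pr[D^d=b\mid A^d=a]$. Since $\mathsf P(a,a)=(1-\epsilon)^d\ge1-d\epsilon$, every entry of $\mathsf I-\mathsf P$ is at most $d\epsilon$ in absolute value. The entry at $(a,b)$ vanishes unless $0\le b_i-a_i\le d$ for all $i$. For a given $b$ there are at most $(d+1)^d$ such vectors $a$, and each satisfies $\tau(a)\le2^d\tau(b)$. In the norm $\|x\|=\sup_a|x(a)|/\tau(a)$, we therefore have
\begin{equation*}
\|x(\mathsf I-\mathsf P)\|\le d\epsilon(2d+2)^d\|x\|\le\tfrac12\|x\|.
\end{equation*}
Hence $\nu=\sum_{j\ge0}\tau(\mathsf I-\mathsf P)^j$ satisfies $\nu\mathsf P=\tau$ and $\|\nu-\tau\|\le1$. The inequality gives $\nu\ge0$, and the identity then shows that $\nu$ has total mass one. So $\nu$ realizes $q$.

Theorems \ref{th:known} and \ref{th:delay} now give $\Cf d(\lambda)=\Cf1(\lambda)=H_2(\lambda)-\lambda H_2(\epsilon)$ for $\lambda\le1/2$. The same expression bounds $\Cf1(\lambda)$ from above for every $\lambda$. It is maximized at $\lambda=1/(1+e^{H_2(\epsilon)})<1/2$, where it equals $\log(1+e^{-H_2(\epsilon)})$. The strict inequalities follow from Theorem \ref{th:main}.
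\end{proof}

\section{Infinite Capacity --- Proof of Remark \ref{rem:irregular}}\label{app:irregular}
\begin{proof}
Time is continuous and $S$ is not regular. Choose $\delta>0$ with $L=\E S+2\delta<1/\lambda$, and let $U$ be uniform on $[0,\delta]$ and independent of $S$. Then $I(U;U+S)=\infty$. Indeed, if it were finite, the law of $u+S$ would be absolutely continuous with respect to that of $U+S$ for a.e.\ $u$. Then $S$ would have a density, and $h(S)=h(U+S)-I(U;U+S)>-\infty$. Consequently, for any $K>0$, there are finite quantizations of $U$ and $U+S$ whose information density $\iota$ has mean at least $K$.

Use random codewords $A_i=(i-1)L+U_i$, where the $U_i$ are independent copies of $U$. Extend the service times to a two-sided i.i.d.\ sequence. By \eqref{eq:queue},
\begin{equation*}
D_i-iL\le\delta+\max_{1\le j\le i}\sum_{l=j}^i(S_l-L)\le\delta+\sup_{-\infty<j\le i}\sum_{l=j}^i(S_l-L)=:R_i .
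\end{equation*}
The first inequality, the law of large numbers and uniform integrability give $\E D_n\le nL+o(n)$, uniformly over codewords. The output rate constraint is thus met for large $n$.

The sequence $(R_i)$ is stationary and ergodic. Moreover, $\eta=\Pr[R_0\le0]>0$, because the random walk with steps $S_l-L+\delta$ has negative drift and so stays nonpositive with positive probability. Call the index $i$ \emph{fresh} if $D_{i-1}\le(i-1)L$. With probability tending to one, at least $\eta n/2$ of the first $n$ indices are fresh. The decoder knows which indices are fresh, and at each of them it observes $U_i+S_i$. Freshness is determined by the past, so the pairs $(U_i,S_i)$ at successive fresh indices are i.i.d.\ copies of $(U,S)$.

Score each codeword by the sum of $\iota$ over the fresh indices. The transmitted codeword scores more than $n\eta K/4$ with probability tending to one. For an independent codeword, the exponential of the score has conditional mean one given the outputs, so it passes this threshold with probability at most $e^{-n\eta K/4}$. Hence $\C(\lambda)\ge\lambda\eta K/5$. Since $\eta$ does not depend on $K$, the capacity is infinite.
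\end{proof}

\end{document}
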